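\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\Ndb{\mathbb N}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\odelta}{\overline{\delta}}

\begin{document}

\title[The Baudier--Kalton--Lancien theorem]{An elementary proof of the
Baudier--Kalton--Lancien theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baudier, Kalton and Lancien proved that the countably branching tree fails to
embed into a reflexive Banach space exactly when the space has both an
asymptotically uniformly smooth renorming and an asymptotically uniformly convex
renorming. We give a short proof which uses only basic facts on weak topologies.
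No renorming theorem is quoted, no embeddings are glued together, and
separability is not assumed. The method also yields their embedding theorems for
non-reflexive spaces.
\end{abstract}

\maketitle

\section{Introduction}

Ribe's rigidity theorem \cite{Ribe} suggested that the local properties of a
Banach space should be expressible through its metric alone. Bourgain
\cite{Bourgain} confirmed this for superreflexivity, which fails precisely when
the finite dyadic trees embed with bounded distortion, and Baudier
\cite{Baudier} showed that the infinite dyadic tree can be used instead. This
note is concerned with the asymptotic counterpart of these results, found by
Baudier, Kalton and Lancien \cite{BKL}.

We first fix the notation. Banach spaces are real and infinite dimensional, and
$B_X$, $S_X$ are the closed unit ball and the unit sphere of $X$. For a metric
space $M$, we write $M\overset{C}{\hookrightarrow}X$ if there is an injection
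$F:M\to X$ whose \emph{distortion}
$\operatorname{Lip}(F)\operatorname{Lip}(F^{-1})$ is at most $C$.

Let $T_\infty$ be the tree of finite sequences of positive integers, with root
$\emptyset$. The length of $s$ is $|s|$, and $s\le t$ means that $t$ extends
$s$. The predecessor of $t$ is $t^-$ and its successors are $t\frown n$,
$n\in\Ndb$. The distance is $\rho(s,s')=|s|+|s'|-2|u|$, where $u$ is the
greatest common ancestor of $s$ and $s'$. We put $T_N=\{s:|s|\le N\}$.

Milman's moduli \cite{Milman} are given, for $\tau>0$, by
\begin{align*}
\orho_X(\tau)&=\sup_{x\in S_X}\ \inf_Y\ \sup_{y\in S_Y}\|x+\tau y\|-1,\\
\odelta_X(\tau)&=\inf_{x\in S_X}\ \sup_Y\ \inf_{y\in S_Y}\|x+\tau y\|-1,
\end{align*}
where $Y$ runs over the closed subspaces of finite codimension. The norm is
\emph{asymptotically uniformly smooth} (AUS) if $\orho_X(\tau)=o(\tau)$ as
$\tau\to0$, and \emph{asymptotically uniformly convex} (AUC) if
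$\odelta_X(\tau)>0$ for all $\tau>0$. Our purpose is to prove
\cite[Theorem 1.2]{BKL}.

\begin{Thm}[Baudier, Kalton, Lancien]\label{main}
For a reflexive Banach space $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $T_\infty\overset{C}{\hookrightarrow}X$ for some $C\ge1$.
\item[(ii)] For some $C\ge1$, $T_N\overset{C}{\hookrightarrow}X$ for all $N$.
\item[(iii)] $X$ has no equivalent AUS norm, or $X$ has no equivalent AUC norm.
\end{enumerate}
\end{Thm}

The shortest route that we know in the literature is the following. To prove
(iii)$\Rightarrow$(i), one translates (iii) into a condition on Szlenk indices
by the renorming theorem of Knaust, Odell and Schlumprecht \cite{KOS} (see also
\cite{GKL}, and \cite{Raja} for non-separable spaces). Following \cite{BKL}, one
then extracts almost biorthogonal systems in a separable space, embeds trees of
finite height, and glues the embeddings by the method of \cite{Baudier}. For
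(ii)$\Rightarrow$(iii), the argument of \cite{BKL} was shortened by Baudier and
Zhang \cite{BZ}. The two norms are merged into one by Asplund averaging
\cite{DKLR}, this norm has Rolewicz's property $(\beta)$ by a theorem of
Kutzarova \cite{Kutzarova}, and $(\beta)$ excludes the trees by a
self-improvement argument modelled on \cite{JS,Kloeckner}. Further developments
can be found in \cite{BG,Perreau} and in the monograph \cite{BL}.

Our proof keeps this outline, and simplifies it in three places.
\begin{itemize}
\item The infinite tree is embedded at once, by summing vectors along its
branches. The vectors come from a single induction, in which each step only has
to meet finitely many open conditions. There is no extraction, no gluing and no
sequence of error terms.
\item The renorming theorem is replaced by an explicit formula \eqref{norm},
whose smoothness is checked directly.
\item The averaging theorem and Kutzarova's theorem are replaced by one
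computation in the sum of two unit balls.
\end{itemize}
The power type estimates of \cite{KOS,GKL,BZ} are not needed for Theorem
\ref{main}, and we do not recover them.

Our main tool is Szlenk's original derivation \cite{Szlenk}, with nets in place
of sequences; see \cite{GKL,Causey} for related descriptions of the Szlenk
index. Throughout, $X\times X^*$ carries the product of the weak and the
weak$^*$ topologies. For a weak$^*$-compact set $K\subset X^*$ and $\eps>0$, let
\[
d_\eps K=\Big\{f\in X^*:\ (0,f)\in
\overline{\{(y,g)\in B_X\times K:\ g(y)\ge\eps\}}\Big\}.
\]
This is a weak$^*$-closed subset of $K$, and it is symmetric if $K$ is. Put
\[
K_0^\eps=B_{X^*},\qquad K_{n+1}^\eps=d_\eps K_n^\eps .
\]
We say that $X$ has \emph{finite depth} if for each $\eps>0$ some $K_n^\eps$ is
empty.

In Section 2 we embed $T_\infty$ into $X$ and $X^*$ when $X$ does not have
finite depth. In Section 3 we renorm the spaces of finite depth, which gives
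(iii)$\Rightarrow$(i). Section 4 proves (ii)$\Rightarrow$(iii) and so, since
(i)$\Rightarrow$(ii) is trivial, completes the proof of Theorem \ref{main}.
Section 5 is a complement, in which we deduce the embedding results of
\cite{BKL} that are stated in terms of the Szlenk index.

\section{Construction of the two embeddings}

In this section $X$ is any Banach space. Divide
$T^+=T_\infty\setminus\{\emptyset\}$ into the \emph{layers}
$\{t:2^k\le|t|<2^{k+1}\}$, $k\ge0$. Write $v\preceq t$ if $v\le t$ and $v,t$ lie
in the same layer. The next lemma is a gliding hump argument along an
enumeration of the tree, as is \cite[Proposition 2.2]{BKL}.

\begin{Lem}\label{system}
Suppose that $K_n^\eps\ne\emptyset$ for all $n$. Then there are $(x_t)_{t\in
T^+}$ in $B_X$ and $(f_t)_{t\in T^+}$ in $2B_{X^*}$ such that
\begin{equation}\label{matrix}
f_t(x_v)>\frac\eps2\ \text{ if }v\preceq t,\qquad
|f_t(x_v)|<\frac\eps{32}\ \text{ otherwise.}
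\end{equation}
\end{Lem}

\begin{proof}
By compactness there is $g\in\bigcap_nK_n^\eps$. The sets $L_n=K_n^\eps-g$
contain $0$ and lie in $2B_{X^*}$. Since $|g|<\eps/2$ on a weak neighborhood of
$0$, the definition of $d_\eps$ gives:
\begin{enumerate}
\item[$(*)$] if $p\in L_{n+1}$, every neighborhood of $(0,p)$ contains a pair
$(x,f)$ in $B_X\times L_n$ with $f(x)>\eps/2$.
\end{enumerate}
For $2^k\le|t|<2^{k+1}$ let $n(t)=2^{k+1}-|t|$. Enumerate $T^+$ so that
ancestors come first, for instance by increasing sum of the entries. We choose
$(x_t,f_t)\in B_X\times L_{n(t)}$ in this order.

Let $S$ be the finite set of vertices listed before $t$, and assume that
\eqref{matrix} holds on $S\times S$. If $t^-$ is in the layer of $t$, put
$p=f_{t^-}$; in this case $v\preceq t$ is equivalent to $v\preceq t^-$ for $v\in
S$. If not, put $p=0$; in this case no $v\in S$ satisfies $v\preceq t$. Either
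way $p\in L_{n(t)+1}$, and the inequalities required of $f_t(x_v)$, $v\in S$,
hold with $p$ in place of $f_t$. Also, no $v\in S$ satisfies $t\preceq v$, so
the inequalities required of $f_v(x_t)$, $v\in S$, hold with $0$ in place of
$x_t$. These finitely many strict inequalities therefore define a neighborhood
of $(0,p)$. We pick $(x_t,f_t)$ in it by $(*)$, which also gives
$f_t(x_t)>\eps/2$.
\end{proof}

The two maps below are of the kind used in \cite[Proposition 2.3]{BKL} for trees
of finite height. They work on all of $T_\infty$ because a fixed proportion of
every path lies in a single layer. Layers of geometrically growing height also
appear in \cite{Baudier} and \cite[Theorem 2.6]{BKL}.

\begin{Prop}\label{embed}
If $(x_t)\subset B_X$ and $(f_t)\subset2B_{X^*}$ satisfy \eqref{matrix}, then
\[
F(s)=\sum_{\emptyset<t\le s}x_t\qquad\text{and}\qquad
G(s)=\sum_{\emptyset<t\le s}f_t
\]
embed $T_\infty$ into $X$ and $X^*$ respectively, with distortion at most
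$64/\eps$.
\end{Prop}

\begin{proof}
Clearly $F$ is $1$-Lipschitz and $G$ is $2$-Lipschitz. Let $s\ne s'$ have
greatest common ancestor $u$, and put $P=\{t:u<t\le s\}$ and $P'=\{t:u<t\le
s'\}$. Then $d=\rho(s,s')=\#P+\#P'$, and we may assume $\#P\ge d/2$.

Some layer contains at least a quarter of $P$. This is obvious if $P$ meets at
most two layers. Otherwise, if $2^k\le|s|<2^{k+1}$, then $P$ has $2^{k-1}$
vertices in the layer preceding that of $s$, while $\#P<2^{k+1}$.

Let $I$ be the intersection of $P$ with such a layer, so that $\#I\ge d/8$, and
let $a=\min I$ and $b=\max I$. No vertex of $P'$ is comparable with a vertex of
$P$. Hence, for $t\in P\cup P'$,
\[
t\preceq b\iff t\in I\iff a\preceq t .
\]
Consider now
\begin{align*}
f_b\big(F(s)-F(s')\big)&=\sum_{t\in P}f_b(x_t)-\sum_{t\in P'}f_b(x_t),\\
\big(G(s)-G(s')\big)(x_a)&=\sum_{t\in P}f_t(x_a)-\sum_{t\in P'}f_t(x_a).
\end{align*}
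In each line the terms indexed by $I$ exceed $\eps/2$, and the others have
modulus less than $\eps/32$. So both quantities are at least $\eps d/16-\eps
d/32=\eps d/32$. Thus $\|F(s)-F(s')\|\ge\eps d/64$ and
$\|G(s)-G(s')\|\ge\eps d/32$.
\end{proof}

\section{Construction of the equivalent norms}

We shall use the usual description of the moduli by nets:
\begin{align}
1+\orho_X(\tau)&=\sup\Big\{\limsup_\alpha\|x+\tau y_\alpha\|:\
x,y_\alpha\in B_X,\ y_\alpha\overset{w}{\to}0\Big\},\label{rho}\\
1+\odelta_X(\tau)&=\inf\Big\{\liminf_\alpha\|x+\tau y_\alpha\|:\
x,y_\alpha\in S_X,\ y_\alpha\overset{w}{\to}0\Big\}.\label{delta}
\end{align}
Indeed, a weakly null net satisfies $\dist(y_\alpha,Y)\to0$ for each closed $Y$
of finite codimension. Conversely, any choice of vectors $y_Y\in S_Y$ is a
weakly null net when the $Y$'s are directed by reverse inclusion. This gives
both formulas with spheres, and convexity of the norm allows balls in
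\eqref{rho}.

The idea of the next proof is to give more weight to the functionals that
survive more derivations. Series over the derived sets are customary in
renormings by the Szlenk index (see \cite{Lancien}), and weighted suprema of
functionals are familiar from polyhedral renorming (see \cite{FPST}).

\begin{Prop}\label{renorm}
A Banach space $X$ of finite depth has an equivalent AUS norm.
\end{Prop}

\begin{proof}
Define a weight $\omega$ on $B_{X^*}$ and a norm on $X$ by
\begin{equation}\label{norm}
\omega=\sum_{k\ge1}\sum_{n\ge0}2^{-k-n}\mathbf 1_{K_n^{1/k}},\qquad
\|x\|_\omega=\sup_{f\in B_{X^*}}\omega(f)\,|f(x)|.
\end{equation}
The weight is even and $1\le\omega\le2$, so $\|x\|\le\|x\|_\omega\le2\|x\|$. As
the series converges uniformly, $\omega$ is weak$^*$ upper semicontinuous, and
it remains so if any one term is deleted. In particular the supremum is
attained.

Fix $k\ge1$, write $K_n=K_n^{1/k}$, choose $m$ with $K_m=\emptyset$, and put
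$\eta=2^{-k-m}$. Let $0<\tau\le\eta/4$, let $\|x\|_\omega\le1$, and let
$(y_\alpha)$ be weakly null with $\|y_\alpha\|_\omega\le1$. By \eqref{rho} it is
enough to show that
\[
\ell:=\limsup_\alpha\|x+\tau y_\alpha\|_\omega\le1+2\tau/k .
\]
Pick $f_\alpha\in B_{X^*}$ with $\|x+\tau
y_\alpha\|_\omega=\omega(f_\alpha)f_\alpha(x+\tau y_\alpha)$. Passing to a
subnet, we may assume that these numbers tend to $\ell$, that all the $f_\alpha$
lie in the same set $K_n\setminus K_{n+1}$, where $n<m$, and that
\[
f_\alpha\overset{w^*}{\to}f,\qquad \omega(f_\alpha)\to a,\qquad
f_\alpha(y_\alpha)\to b .
\]
Then $1\le a\le\omega(f)\le2$, $b\le1$ and $f(x)\le1/\omega(f)$. So
\[
\ell=af(x)+\tau ab\le\frac a{\omega(f)}+\tau ab .
\]
If $b\le1/k$, this is at most $1+2\tau/k$. If $b>1/k$, the net
$(y_\alpha,f_\alpha)$ shows that $f\in K_{n+1}$. The term
$2^{-k-n-1}\mathbf 1_{K_{n+1}}$ is then at least $\eta$ at $f$ and vanishes at
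every $f_\alpha$. Upper semicontinuity of the rest of the series gives
$a\le\omega(f)-\eta$, whence $\ell\le1-\eta/2+2\tau\le1$.
\end{proof}

We also need the easy half of a well known duality (see \cite{GKL,DKLR}).

\begin{Lem}\label{dual}
If $X$ is reflexive and $X^*$ has an equivalent AUS norm, then $X$ has an
equivalent AUC norm.
\end{Lem}

\begin{proof}
By reflexivity we may renorm $X$ so that its dual norm is AUS. Given $\tau>0$,
choose $\sigma>0$ with $\orho_{X^*}(\sigma)<\sigma\tau/2$. Let $x,y_\alpha\in
S_X$ with $(y_\alpha)$ weakly null, and take $f,g_\alpha\in S_{X^*}$ with
$f(x)=g_\alpha(y_\alpha)=1$. Pass to a subnet along which $\|x+\tau y_\alpha\|$
tends to its lower limit and $g_\alpha$ tends weakly to some $g$. Then
$h_\alpha=(g_\alpha-g)/2$ is a weakly null net in $B_{X^*}$, and $(f+\sigma
h_\alpha)(x+\tau y_\alpha)\to1+\sigma\tau/2$. By \eqref{rho} and \eqref{delta},
\[
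1+\odelta_X(\tau)\ge\frac{1+\sigma\tau/2}{1+\orho_{X^*}(\sigma)}>1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(i)} in Theorem \ref{main}]
By Proposition \ref{renorm} and Lemma \ref{dual}, at least one of the spaces
$Z=X$ and $Z=X^*$ does not have finite depth. By Lemma \ref{system} and
Proposition \ref{embed}, $T_\infty$ embeds into both $Z$ and $Z^*$. One of these
two spaces is $X$.
\end{proof}

\section{On the obstruction to embedding the trees}

The following lemma is a version of Kutzarova's theorem \cite{Kutzarova} for one
fixed separation constant. Since the set $A$ is allowed to depend on that
constant, we do not need a norm which is both AUS and AUC. A single sum of two
balls, the building block of the averaging in \cite{DKLR}, is enough.

\begin{Lem}\label{fork}
Let $X$ be a reflexive space whose norm is AUC and which has an equivalent AUS
norm, and let $\eps>0$. There are a convex set $A$ with $B_X\subset
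A\subset2B_X$ and a number $q\in(1,2)$ with the following property. If $x\in A$
and $(y_n)$ is a sequence in $A$ with $\|y_n-y_j\|\ge\eps$ for $n\ne j$, then
$x+y_n\in qA$ for some $n$.
\end{Lem}

\begin{proof}
Fix $0<\eta<\min\{1,\odelta_X(\eps/4)\}$. Let $D$ be the unit ball of an
equivalent AUS norm, scaled so that $D\subset\eta B_X$, and put
\[
A=B_X+D\subset(1+\eta)B_X,\qquad r=\frac{1+\eta}{1+\odelta_X(\eps/4)}<1 .
\]
Choose $M$ with $4B_X\subset MD$. Then choose $\lambda\in(0,1)$ so small that
the modulus $\orho_D$ of the AUS norm satisfies
\[
\orho_D(M\lambda)<\gamma:=\lambda(1-r)/2 .
\]
We show that $q=2-\gamma$ works.

Let $x$ and $(y_n)$ be as in the statement. After passing to a subsequence,
$y_n$ tends weakly to some $y\in2B_X$ and $\|y_n-y\|\ge\eps/2$ for all $n$. The
unit vectors $z_n=(y_n-y)/\|y_n-y\|$ are weakly null. The point
$y+\frac\eps4\|y\|z_n$ lies on the segment $[y,y_n]$, hence in $(1+\eta)B_X$. So
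\eqref{delta} gives $\|y\|(1+\odelta_X(\eps/4))\le1+\eta$, and therefore
$y\in rB_X\subset rA$.

Next write $x=x'+x''$ with $x'\in B_X$ and $x''\in D$. The sequence $(y_n-y)$ is
weakly null and lies in $MD$. By \eqref{rho}, for large $n$ we have
$x''+\lambda(y_n-y)\in(1+\gamma)D$, and so $x+\lambda(y_n-y)\in(1+\gamma)A$. As
$A$ is convex,
\[
x+y_n=\big(x+\lambda(y_n-y)\big)+(1-\lambda)y_n+\lambda y
\]
belongs to $(1+\gamma+1-\lambda+\lambda r)A=(2-\gamma)A$.
\end{proof}

It remains to iterate the lemma. This is the argument of Kloeckner
\cite{Kloeckner} and of Baudier and Zhang \cite{BZ}, written as an induction on
paths.

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(iii)} in Theorem \ref{main}]
Suppose that (ii) holds and (iii) fails. After changing $C$, we may assume that
the norm of $X$ is AUC. Take $A$ and $q$ from Lemma \ref{fork} with $\eps=2/C$.
Fix $m$ with $2^m>2Cq^m$, and a map $F:T_{2^m}\to X$ such that
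\[
\rho(s,t)/C\le\|F(s)-F(t)\|\le\rho(s,t)\qquad(s,t\in T_{2^m}).
\]
We claim that if $k\ge0$, $|s|+2^k\le2^m$ and $v$ is a successor of $s$, then
there is $t\ge v$ with
\[
|t|=|s|+2^k\qquad\text{and}\qquad F(t)-F(s)\in q^kA .
\]
For $k=0$ take $t=v$. Assume the claim for $k$, and let $|s|+2^{k+1}\le2^m$.
Apply it to $(s,v)$ to get $t$, and then to each pair $(t,t\frown n)$ to get
$t_n$. The vectors
\[
x=q^{-k}\big(F(t)-F(s)\big),\qquad y_n=q^{-k}\big(F(t_n)-F(t)\big)
\]
lie in $A$. For $n\ne j$ we have $\rho(t_n,t_j)=2^{k+1}$, so
$\|y_n-y_j\|\ge2^{k+1}/(Cq^k)\ge\eps$. Lemma \ref{fork} provides $n$ with
$F(t_n)-F(s)=q^k(x+y_n)\in q^{k+1}A$, and the claim follows.

Taking $k=m$ and $s=\emptyset$, we get $2^m/C\le\|F(t)-F(\emptyset)\|\le2q^m$.
This contradicts the choice of $m$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Applications to the Szlenk index and to non-reflexive spaces}

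For a weak$^*$-compact set $K\subset X^*$, let $s_\eps K$ be the set of points
of $K$ all of whose relative weak$^*$ neighborhoods have diameter at least
$\eps$. From now on $\omega$ denotes the first infinite ordinal. The condition
$\Sz(X)\le\omega$ on the Szlenk index means that for each $\eps>0$ some finite
iterate $s_\eps^nB_{X^*}$ is empty. A standard argument of Mazur type (compare
\cite[Lemma 2.1]{BKL}) identifies this condition with finite depth.

\begin{Lem}\label{compare}
We have $s_{5\eps}K\subset d_\eps K\subset s_\eps K$. Hence $X$ has finite depth
if and only if $\Sz(X)\le\omega$. Moreover, if $\Sz(X)>\omega$, then
$K_n^{1/10}\ne\emptyset$ for all $n$.
\end{Lem}

\begin{proof}
If $(y_\alpha,g_\alpha)\to(0,f)$ in $B_X\times K$ and
$g_\alpha(y_\alpha)\ge\eps$, then
$\liminf\|g_\alpha-f\|\ge\liminf(g_\alpha-f)(y_\alpha)\ge\eps$. Thus $d_\eps
K\subset s_\eps K$.

Let now $f\in s_{5\eps}K$. There is a net $(g_\alpha)$ in $K$ which tends
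weak$^*$ to $f$ and satisfies $\|g_\alpha-f\|\ge9\eps/4$. Let $E\subset X^*$ be
a finite dimensional subspace containing $f$. Suppose that eventually
$\dist(g_\alpha,E)\le\eps$, and write $g_\alpha-f=e_\alpha+h_\alpha$ with
$e_\alpha\in E$ and $\|h_\alpha\|\le\eps$. Along a subnet $e_\alpha$ tends in
norm to some $e$. Then $h_\alpha\to-e$ weak$^*$, so $\|e\|\le\eps$ and
$\limsup\|g_\alpha-f\|\le2\eps$ along this subnet, which is absurd. So
$\dist(g_\alpha,E)>\eps$ for arbitrarily large $\alpha$. For such $\alpha$, the
Hahn--Banach theorem gives $y\in B_X\cap E_\perp$ with $g_\alpha(y)>\eps$. Every
weak neighborhood of $0$ contains a subspace $E_\perp$ of this form, so $f\in
d_\eps K$. Both derivations are monotone in $K$, so the inclusions can be
iterated.

The last assertion is the classical submultiplicativity of the index (see
\cite{Lancien}), whose proof we recall. Suppose that $K_m^{1/10}=\emptyset$, so
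that $s_{1/2}^mB_{X^*}=\emptyset$. If $f\in K\setminus s_\eps K$, there is a
weak$^*$-open set $V\ni f$ with $V\cap K\subset f+\eps B_{X^*}$. Since the
derivation is local,
\[
V\cap s_{\eps/2}^mK\subset s_{\eps/2}^m(f+\eps B_{X^*})
=f+\eps\,s_{1/2}^mB_{X^*}=\emptyset .
\]
Thus $s_{\eps/2}^mK\subset s_\eps K$ for all $K$ and $\eps$. By induction
$s_{2^{-j}}^{m^j}B_{X^*}=\emptyset$ for all $j\ge1$, and so $\Sz(X)\le\omega$.
\end{proof}

Proposition \ref{renorm} is therefore the qualitative form of the renorming
theorem of \cite{KOS,Raja}. We can also recover \cite[Theorems 2.4 and
2.6]{BKL}. The second of these is proved there by a discussion of six cases.
Here it requires only one more choice at each step of our induction.

\begin{Thm}\label{general}
Let $X$ be any Banach space. If $\Sz(X)>\omega$ or $\Sz(X^*)>\omega$, then
$T_\infty\overset{640}{\hookrightarrow}X$ and
$T_\infty\overset{640}{\hookrightarrow}X^*$.
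\end{Thm}

\begin{proof}
Let $\eps=1/10$. Lemmas \ref{compare} and \ref{system} and Proposition
\ref{embed} give everything except the embedding into $X$ when
$\Sz(X^*)>\omega$.

In that case, run the induction of Lemma \ref{system} for the space $X^*$. It
produces $x_t\in B_{X^*}$ and $f_t\in2B_{X^{**}}$, and we choose vectors
$y_t\in2B_X$ along the way. When selecting $(x_t,f_t)$, add the conditions
$|x_t(y_v)|<\eps/32$, $v\in S$. They are weakly open and hold with $0$ in place
of $x_t$, so $(*)$ still applies. Then use Goldstine's theorem to find
$y_t\in2B_X$ which satisfies, in place of $f_t$, the finitely many strict
inequalities \eqref{matrix} with $v\in S\cup\{t\}$.

The families $(x_t)$ in $B_{X^*}$ and $(y_t)$ in $2B_X\subset2B_{X^{**}}$ now
satisfy \eqref{matrix}. The corresponding map $G$ of Proposition \ref{embed}
takes its values in $X$.
\end{proof}

\begin{Cor}
For a reflexive space $X$, the conditions of Theorem \ref{main} hold if and only
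if $\Sz(X)>\omega$ or $\Sz(X^*)>\omega$.
\end{Cor}

\begin{proof}
This condition follows from (iii) by Proposition \ref{renorm} and Lemmas
\ref{dual} and \ref{compare}. It implies (i) by Theorem \ref{general}.
\end{proof}

\end{document}
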